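# Degraded Message Sets and Secure Multiplex Coding over Arbitrarily Varying Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secure multiplex coding (SMC) hides each of many messages behind the others. Its codes are built on codes for the broadcast channel with degraded message sets (BCD). We ask which rates remain achievable when an adversary chooses the channel letter by letter.

Our main result is the capacity region of every finite arbitrarily varying BCD with shared randomness, with or without state constraints. It shows that Jahn's inner bound of 1981 is tight for degraded message sets. The region can be strictly smaller than the intersection of the capacity regions of the memoryless channels available to the adversary.

We also determine the region without shared randomness, apart from a boundary case, whenever the jamming cost is determined by the channel it produces. Finally, for unconstrained states, we prove that SMC either approaches every point of the region or cannot hide one bit. The SMC code does not depend on the message distribution, and it is secure against an eavesdropper who controls her channel adaptively.

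## I. Introduction

### A. Overview

In the broadcast channel with confidential messages [1], [2], Alice sends a common message to Bob and Eve and a secret message to Bob. Secrecy requires dummy randomness, which takes up part of the rate. SMC [3] recovers this rate by sending many messages together, so that each is hidden by the others.

Hayashi and Matsumoto [4] developed SMC with a common message for dependent and non-uniform messages. They start from a code for BCD [5], in which Eve decodes a common message and Bob decodes both a common and a private message. Using the code of Körner and Sgarro [6], they also obtained codes that do not depend on the channel.

A universal code comes with a guarantee for each channel, but a better guarantee might be possible. This paper asks for the capacity region when the channel is unknown and may change arbitrarily from letter to letter [7]. This question has been open for BCD itself, before any secrecy is required. We settle it for BCD and then apply the answer to SMC.

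### B. Degraded Message Sets

Jahn [8] gave an inner bound for the arbitrarily varying broadcast channel. Hof and Bross [9] gave an inner bound for BCD under constraints. Pereg and Steinberg [10] obtained inner and outer bounds with causal state information, which meet under an additional condition on the channel. We know of no earlier matching converse for a general channel.

The obstacle is that the auxiliary variable in the usual converse contains channel outputs. It therefore changes with the adversary's choice, whereas the inner bound needs one auxiliary variable for all choices. This obstacle is real: when Bob's channel is one of two fixed channels, superposition coding can be suboptimal [11].

An adversary who varies the state can also average channels, and we exploit this convexity. We first fix the input distribution of the code, which does not depend on the channel. We then apply the minimax theorem to the decompositions of this one distribution. This gives Theorem 4. It also gives the capacity regions of the degraded and the more capable arbitrarily varying broadcast channels (Corollary 5).

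### C. Codes without Shared Randomness

Ahlswede's elimination technique [13] replaces shared randomness by a short prefix. It fails under state constraints, because the jammer can spend its budget on the prefix. Csiszár and Narayan [14] solved the single-user problem by another method.

In BCD, Eve treats the private message as noise, and this noise might make her channel cheaper to symmetrize. We prevent this by fixing a small fraction of the input letters at random positions. The resulting region (Theorem 11) involves only the symmetrizability of the two physical channels.

### D. Secure Multiplex Coding

Secrecy over arbitrarily varying channels is usually studied for state sequences fixed in advance [15], [16]. We let Eve choose each state of her channel after seeing her earlier outputs. Theorem 16 shows that SMC still attains the whole BCD region, provided that each protected collection of messages has a sufficiently small positive rate. The only requirement is a single-letter condition, which is also necessary.

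The construction combines Theorems 4 and 11 with two known tools: key generation by privacy amplification [17], [18], and entropically secure encryption [19], [20].

### E. Organization of This Paper

Sections II and III collect notation and tools. Section IV proves the main theorem. Section V removes the shared randomness, and Section VI treats SMC.

## II. Notation in This Paper

All alphabets are finite. Logarithms are natural except in Example 7, and $h$ is the binary entropy function. We write $\mathcal P(\mathcal X)$ for the set of distributions on $\mathcal X$.

Bob's channel is a family $\{W^Y_s\}_{s\in\mathcal S}$ of channels from $\mathcal X$ to $\mathcal Y$. Under the state sequence $s^n$, his output has law $\prod_iW^Y_{s_i}(y_i|x_i)$. Eve's channel $\{W^Z_t\}_{t\in\mathcal T}$ is defined in the same way. The model with one state for both receivers is the case $\mathcal S=\mathcal T$, because each receiver's error depends only on its own channel and must be small for every state sequence.

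We fix cost functions $l_b$ on $\mathcal S$ and $l_e$ on $\mathcal T$, each with minimum value $0$. A sequence $s^n$ is *admissible* if $\sum_il_b(s_i)\le n$, and similarly for $t^n$. Zero cost functions give the unconstrained model. For $q\in\mathcal P(\mathcal S)$, put
$$
l_b(q):=\sum_sq(s)l_b(s),\qquad W^Y_q:=\sum_sq(s)W^Y_s,\qquad \mathcal Q_b:=\{q: l_b(q)\le1\}.
$$
For $p\in\mathcal P(\mathcal T)$, define $l_e(p)$, $W^Z_p$ and $\mathcal Q_e$ likewise. The outputs of $W_q^Y$ and $W^Z_p$ for input $X$ are $Y_q$ and $Z_p$. The outputs of their memoryless extensions are $Y^n_q$ and $Z^n_p$. An output depends on all other variables only through its input.

## III. Information Quantities

For a joint distribution $P_{UX}$, define
$$
I_0:=\min_{p\in\mathcal Q_e}I(U;Z_p),\qquad I_1:=\min_{q\in\mathcal Q_b}I(X;Y_q|U),\qquad I_2:=\min_{q\in\mathcal Q_b}I(X;Y_q).
$$
The two minimizers for Bob can differ. As in [4], the conditional Rényi entropy is
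$$
H_{1+\rho}(A|B):=-\frac1\rho\log\mathbf E\big[P_{A|B}(A|B)^\rho\big].
$$

We use the following identities of Csiszár and Körner [2], valid for arbitrary random variables:
$$
\sum_iI(Y^{i-1};Z_i|B,Z_{i+1}^n)=\sum_iI(Z_{i+1}^n;Y_i|B,Y^{i-1}),\tag{1}
$$
$$
I(A;Y^n|B)-I(A;Z^n|B)=\sum_i\big[I(A;Y_i|B_i)-I(A;Z_i|B_i)\big],\tag{2}
$$
where $B_i:=(B,Y^{i-1},Z_{i+1}^n)$.

**Proposition 1** ([12]). Let $\mathcal K$ be a compact convex subset of a Euclidean space, and let $\mathcal D$ be a convex subset of a real vector space. If $f:\mathcal K\times\mathcal D\to\mathbb R$ is continuous and convex in its first argument and concave in its second, then $\min_{\mathcal K}\sup_{\mathcal D}f=\sup_{\mathcal D}\min_{\mathcal K}f$.

Given $P_{UVX}$, a *score* is a real function $\phi(u,v,y)$ such that $\sum_vP(v|u)e^{\phi(u,v,y)}\le1$ for all $u,y$. Put
$$
d_\phi(s):=\mathbf E\,\phi(U,V,Y_s),\qquad I^*:=\min_{q\in\mathcal Q_b}I(V;Y_q|U).
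$$
The next lemma, and its counterpart for Eve, will supply our decoding tests.

**Lemma 2.** Let $\delta>0$.

1. Every score satisfies $\sum_sq(s)d_\phi(s)\le I(V;Y_q|U)$.
2. Some score satisfies $\sum_sq(s)d_\phi(s)\ge I^*-\delta$ for all $q\in\mathcal Q_b$.
3. Take such a score. Let $\Omega\subset\{1,\dots,n\}$ omit at most $\beta n$ positions, where $\beta\max_s|d_\phi(s)|\le\delta$. Say that $(u^n,v^n,y^n)$ *passes* if $\sum_{i\in\Omega}\phi(u_i,v_i,y_i)\ge n(I^*-3\delta)$.
   - An i.i.d. triple $(U^n,V^n,X^n)$ passes with its output, except with exponentially small probability, uniformly over $\Omega$ and the admissible state sequences.
   - For each fixed $(u^n,y^n)$, a sequence drawn from $P^n_{V|U}(\cdot|u^n)$ passes with probability at most $e^{-n(I^*-3\delta)}$.

*Proof.* Item 1 is Jensen's inequality for $\mathbf E\log[P(V|U)e^\phi/P(V|U,Y_q)]$.

For a fixed $q$, consider the scores $\log[(1-\eta)P(v|u,y)/P(v|u)+\eta]$, set to $0$ where undefined. They approach equality in Item 1 as $\eta\to0$. The scores form a convex set, and $\sum_sq(s)d_\phi(s)$ is bilinear. Hence Proposition 1 gives Item 2.

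In Item 3, the sum for the transmitted triple has independent bounded terms and mean at least $n(I^*-2\delta)$, so Hoeffding's inequality applies. The second claim is Markov's inequality for the exponential of the sum. ∎

## IV. Broadcast Channels with Degraded Message Sets

### A. Formulation and Capacity Region

A code has a common message $M_0$ and a private message $M_1$, taking $\lceil e^{nR_0}\rceil$ and $\lceil e^{nR_1}\rceil$ values. Alice's encoder may be stochastic. Bob estimates $(M_0,M_1)$, and Eve estimates $M_0$. The three parties may share a finite random variable $G$, independent of the messages. The state sequences do not depend on $G$.

**Definition 3.** A pair $(R_0,R_1)$ is *achievable* if there are codes whose two error probabilities tend to zero uniformly over the admissible state sequences. The capacity region is the closure of the set of achievable pairs.

All our converses hold for the error averaged over independent uniform messages. All our direct parts hold for the maximum over messages.

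Let $N_0:=|\mathcal X|+|\mathcal Z|+|\mathcal S|+|\mathcal T|$. For a closed set $\Gamma\subset\mathcal P(\mathcal X)$, let $\mathcal C(\Gamma)$ be the set of non-negative pairs satisfying
$$
R_0\le I_0,\qquad R_1\le I_1,\qquad R_0+R_1\le I_2\tag{3}
$$
for some $P_{UX}$ with $P_X\in\Gamma$ and $|\mathcal U|\le N_0$. This set is compact, since $I_0,I_1,I_2$ are continuous in $P_{UX}$. We write $\mathcal C:=\mathcal C(\mathcal P(\mathcal X))$.

**Theorem 4.** The capacity region of the arbitrarily varying BCD with shared randomness is $\mathcal C$.

Recall that $W^Y_q$ is *more capable* than $W^Z_p$ if $I(X;Y_q)\ge I(X;Z_p)$ for every $P_X$. The next statement extends the theorem of [21] and includes degraded channels.

**Corollary 5.** Suppose that for every $q\in\mathcal Q_b$ there is $p\in\mathcal Q_e$ such that $W^Y_q$ is more capable than $W^Z_p$. Then the capacity region is $\mathcal C$ even if Bob has to decode only $M_1$.

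**Remark 6.** Our converse uses only the memoryless channels $W^Y_q$ and $W^Z_p$. It therefore applies also when the channel is an unknown but fixed member of these convex families. The universal code of [6], on which the universal code of [4] is built, is thus optimal in rate for such families.

For one receiver, the capacity equals that of the worst averaged channel [7]. The corresponding statement for BCD is false, as the next example shows.

**Example 7.** We measure rates in bits and impose no constraints. Let $X=(X',X'')\in\{0,1\}\times\{1,2,3,4\}$. Eve sees $X'$ with probability $1/12$ and an erasure otherwise. Define
$$
f_0(x):=x\,\mathbf 1\{x\le2\},\qquad f_1(x):=x\,\mathbf 1\{x\ge3\}.
$$
Bob sees the state. He also sees $f_0(X'')$ in state $0$, and $(X',f_1(X''))$ in state $1$. Consider the pair $(R_0,R_1)=(1/12,3/2)$.

Let state $1$ occur independently with probability $q$. Take $U=X'$ uniform. Let $X''$ be independent of $X'$ and uniform within each half of its alphabet, with $\Pr\{X''\le2\}=\alpha$. Then $I(U;Z)=1/12$ and
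$$
I(X;Y_q|U)=h(\alpha)+(1-q)\alpha+q(1-\alpha),\qquad I(X;Y_q)=I(X;Y_q|U)+q.
$$
For $q\ge1/12$, the choice $\alpha=1/2$ achieves the pair. For $q<1/12$, the choice $\alpha=2/3$ achieves it, because $\log_23>19/12$. So the pair lies in the capacity region of every averaged channel.

However, the pair is not in $\mathcal C$. The inequality $I_0\ge1/12$ forces $H(X'|U)=0$. Hence, with $\alpha=\Pr\{X''\le2\}$,
$$
I_1+I_2\le H(f_1(X''))+H(f_0(X''))\le2h(\alpha)+1\le3.
$$
But (3) requires $I_1+I_2\ge3/2+19/12>3$.

### B. Converse Part

We first show that a larger auxiliary alphabet does not enlarge the region.

**Lemma 8.** Every finite $P_{UX}$ can be replaced by one with $|\mathcal U|\le N_0$ and the same $P_X$, without decreasing $I_0$ or $I_1$.

*Proof.* Take scores $\phi_0(u,z)$ for $I_0$ and $\phi_1(u,x,y)$ for $I_1$ as in Item 2 of Lemma 2. Keep $P_{X|U}$ fixed and vary $P_U$. The quantities
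$$
P_X(x),\qquad \sum_uP_U(u)e^{\phi_0(u,z)},\qquad d_{\phi_0}(t),\qquad d_{\phi_1}(s)
$$
are $N_0$ linear functions of $P_U$. Some non-negative vector with at most $N_0$ nonzero entries gives them the same values. This vector is a distribution, because $P_X$ is preserved.

Both functions remain scores for the new distribution. By Item 1 of Lemma 2, $I_0$ and $I_1$ decrease by at most $\delta$. Let $\delta\to0$ and use compactness. ∎

The next lemma is the main step. It produces one auxiliary variable for all channels.

**Lemma 9.** Let $(M_0,G,X^n)$ be finite random variables, and put $\bar P:=\frac1n\sum_iP_{X_i}$. Suppose that $r_0,r_1\ge0$ satisfy, for all $p\in\mathcal Q_e$ and $q\in\mathcal Q_b$,
$$
nr_0\le I(M_0;Z^n_p|G),\qquad nr_1\le I(X^n;Y^n_q|M_0,G),\qquad n(r_0+r_1)\le I(X^n;Y_q^n|G).\tag{4}
$$
Then $(r_0,r_1)\in\mathcal C(\{\bar P\})$.

*Proof.* Throughout, $X$ has law $\bar P$. The last inequality in (4), memorylessness and concavity give
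$$
r_0+r_1\le I(X;Y_q)\quad\text{for all }q\in\mathcal Q_b.\tag{5}
$$

*Step (1): A fixed pair of channels.* We show that for every $p$, $q$ and $\lambda\in[0,1]$, some $U$ satisfies
$$
(1-\lambda)\big[I(U;Z_p)-r_0\big]+\lambda\big[I(X;Y_q|U)-r_1\big]\ge0.\tag{6}
$$
If $\lambda>1/2$, take $U$ constant. Then (6) follows from (5), since $(1-\lambda)r_0+\lambda r_1\le\lambda(r_0+r_1)$.

If $\lambda\le1/2$, omit the subscripts $p,q$ and put $U_i:=(M_0,G,Y^{i-1},Z_{i+1}^n)$. Let $\Delta\ge0$ be the common value of the two sides of (1) with $B=(M_0,G)$. The chain rule gives
$$
nr_0\le\sum_iI(M_0,G,Z_{i+1}^n;Z_i)=\sum_iI(U_i;Z_i)-\Delta.
$$
Since $Y_i$ depends on the other variables only through $X_i$, we also have
$$
nr_1\le\sum_iI(X_i;Y_i|M_0,G,Y^{i-1})=\sum_iI(X_i;Y_i|U_i)+\Delta.
$$
Add these with weights $1-\lambda$ and $\lambda$. The coefficient of $\Delta$ is $2\lambda-1\le0$. Let $U$ consist of a uniformly chosen position $i$ together with $U_i$, and let $X=X_i$. Then $X$ has law $\bar P$, and (6) holds.

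*Step (2): Exchange of the quantifiers.* Identify $U$ with the law $\mu$ of the random distribution $P_{X|U}(\cdot|U)$. Such laws form the convex set $\mathcal D$ of finitely supported probability measures on $\mathcal P(\mathcal X)$ with mean $\bar P$. Writing $I(P,W)$ for the mutual information of input $P$ and channel $W$, we have
$$
I(U;Z_p)=I(\bar P,W^Z_p)-\sum_P\mu(P)I(P,W_p^Z),\qquad I(X;Y_q|U)=\sum_P\mu(P)I(P,W^Y_q).
$$
Both are affine in $\mu$, because $\bar P$ is fixed. For fixed $\mu$, they are continuous and convex in $p$ and $q$, respectively, since mutual information is convex in the channel.

Now consider the compact convex set
$$
\mathcal K:=\{(\lambda,(1-\lambda)p,\lambda q):\lambda\in[0,1],\ p\in\mathcal Q_e,\ q\in\mathcal Q_b\}.
$$
Each term in (6) is the perspective of a bounded continuous convex function. So the left side of (6) is a continuous convex function $f$ on $\mathcal K$, and it is affine on $\mathcal D$. Step (1) says that $\min_{\mathcal K}\sup_{\mathcal D}f\ge0$.

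By Proposition 1, for each $\delta>0$ a single $\mu$ satisfies $f\ge-\delta$ on all of $\mathcal K$. Taking $\lambda=0$ and $\lambda=1$ gives $I_0\ge r_0-\delta$ and $I_1\ge r_1-\delta$. Also, $I_2\ge r_0+r_1$ by (5). Lemma 8 and compactness complete the proof. ∎

*Proof of the converse part of Theorem 4.* Take codes with vanishing error. For $q\in\mathcal Q_b$ and $0<\eta<1/2$, obtain $q'$ by mixing $q$ with a zero-cost state, given weight $\eta$. An i.i.d. state sequence with law $q'$ is admissible with probability tending to one, uniformly in $q$. Fano's inequality therefore gives $H(M_0,M_1|Y^n_{q'},G)=o(n)$ uniformly.

The outputs $Y^n_q$ and $Y^n_{q'}$ can be coupled so that they differ at each position with probability at most $\eta$. Hence
$$
H(M_0,M_1|Y_q^n,G)\le o(n)+n\big(h(\eta)+\eta\log|\mathcal Y|\big).
$$
Since $\eta$ is arbitrary, the left side is $o(n)$ uniformly on $\mathcal Q_b$. In the same way, $H(M_0|Z_p^n,G)=o(n)$ uniformly on $\mathcal Q_e$.

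By data processing, (4) holds with $r_j=[R_j-\epsilon_n]_+$ for some $\epsilon_n\to0$. Let $\bar P_n$ be the average input distribution of the $n$-th code. Lemma 9 gives
$$
([R_0-\epsilon_n]_+,[R_1-\epsilon_n]_+)\in\mathcal C(\{\bar P_n\}).\tag{7}
$$
Since $\mathcal C$ is closed, $(R_0,R_1)\in\mathcal C$. ∎

*Proof of Corollary 5.* Only the converse needs proof. The uniform Fano bounds now concern $M_0$ at Eve and $M_1$ at Bob. They give the first two inequalities in (4), since the messages are independent.

For the third, choose $p$ for the given $q$ as in the hypothesis. Identity (2) with $A=X^n$ and $B=(M_1,G)$ gives $I(X^n;Z^n_p|M_1,G)\le I(X^n;Y^n_q|M_1,G)$. Therefore
$$
n(R_0+R_1)-o(n)\le I(M_1;Y_q^n|G)+I(X^n;Z^n_p|M_1,G)\le I(X^n;Y_q^n|G).
$$
Lemma 9 applies as before. ∎

### C. Direct Part

The direct part is essentially Jahn's [8]. We give a proof that covers constraints and can be reused in Section V.

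**Code Ensemble 1.** Fix $P_{UX}$. Draw $U^n(m_0)$ independently from $P_U^n$. Given these sequences, draw $X^n(m_0,m_1)$ independently from $P^n_{X|U}(\cdot|U^n(m_0))$.

Take the three tests of Lemma 2 for $I_0$, $I_1$ and $I_2$, using all positions. Eve outputs the unique $m_0$ that passes the first test. Bob outputs the unique $(m_0,m_1)$ that passes the other two.

*Proof of the direct part of Theorem 4.* Let $(R_0,R_1)$ satisfy (3), and use the rates $(1-\eta)(R_0,R_1)$. Write $\mathcal M_0,\mathcal M_1$ for the message sets. By Lemma 2, the transmitted words pass except with exponentially small probability. The probability that a wrong word passes is at most
$$
(|\mathcal M_0|-1)e^{-n(I_0-3\delta)}+(|\mathcal M_1|-1)e^{-n(I_1-3\delta)}+(|\mathcal M_0|-1)|\mathcal M_1|e^{-n(I_2-3\delta)}.
$$
This is exponentially small for small $\delta$. Both bounds hold for every message pair and all admissible state sequences.

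Draw $n^2$ independent codebooks, and let $G$ select one uniformly. Fix a receiver, a message pair and a state sequence. By Hoeffding's inequality, the error averaged over $G$ exceeds its expectation by $n^{-1/4}$ with probability at most $e^{-2n^{3/2}}$. There are only exponentially many such choices, so one family of codebooks works for all of them. ∎

## V. Codes without Shared Randomness

### A. Symmetrizability and Capacity Region

A transition matrix $J$ from $\mathcal X$ to $\mathcal S$ *symmetrizes* Bob's channel if
$$
\sum_sJ(s|x')W^Y_s(y|x)=\sum_sJ(s|x)W^Y_s(y|x')\quad\text{for all }x,x',y.
$$
Let $\Lambda_b(P)$ be the minimum of $\sum_{x,s}P(x)J(s|x)l_b(s)$ over such $J$, and let it be $\infty$ if none exists. Define $\Lambda_e(P)$ in the same way. Each of these functions is either identically $\infty$ or continuous and concave. Put
$$
\Gamma^*:=\{P:\Lambda_b(P)\ge1,\ \Lambda_e(P)\ge1\}.
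$$

**Condition 10.** If $W^Y_q=W^Y_{q'}$, then $l_b(q)=l_b(q')$. The same holds for Eve's channel.

This condition holds in the unconstrained model. It also holds for all cost functions when the channels within each family are affinely independent.

**Theorem 11.** Consider codes without shared randomness.

1. Every achievable pair with $R_0>0$ belongs to $\mathcal C(\Gamma^*)$.
2. Assume Condition 10, and assume that some $P$ has $\Lambda_b(P)>1$ and $\Lambda_e(P)>1$. Then the capacity region contains $\mathcal C(\Gamma^*)$.

Under Condition 10, this determines all pairs with $R_0>0$, except when $\Gamma^*$ is nonempty but contains no strictly feasible point. An analogous boundary case is left open in [14] for one receiver.

We use the following consequence of [14, Theorem 2].

**Proposition 12** ([14]). Consider a single-user arbitrarily varying channel with state budget $1$ and symmetrizing cost $\Lambda$. For any $\alpha,\beta'>0$ there is $\gamma>0$ with the following property for all large $n$. For every $n$-type $P$ with $\min_xP(x)\ge\beta'$ and $\Lambda(P)\ge1+\alpha$, there is a deterministic code with at least $e^{n\gamma}$ codewords of type $P$. Its average error is at most $e^{-n\gamma}$ for every admissible state sequence.

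### B. Code Construction

Fix $P_X$. Add a letter $*$ to the input alphabet, meaning that an input is drawn from $P_X$:
$$
W^Y_s(y|*):=\sum_xP_X(x)W^Y_s(y|x).
$$
Do the same for Eve. Denote the symmetrizing costs of the extended channels by $\tilde\Lambda_b$ and $\tilde\Lambda_e$.

**Lemma 13.** Under Condition 10, every distribution $\tilde P$ with $\tilde P(*)\ge1-\beta$ satisfies $\tilde\Lambda_b(\tilde P)\ge(1-\beta)\Lambda_b(P_X)$. The same holds for Eve.

*Proof.* Let $J$ symmetrize the extended channel. Its restriction to $\mathcal X$ symmetrizes the original channel. For every $x\in\mathcal X$,
$$
\begin{aligned}
\sum_sJ(s|*)W^Y_s(y|x)&=\sum_{x'}P_X(x')\sum_sJ(s|x)W_s^Y(y|x')\\
&=\sum_{x'}P_X(x')\sum_sJ(s|x')W^Y_s(y|x).
\end{aligned}
$$
Thus $J(\cdot|*)$ and $\sum_{x'}P_X(x')J(\cdot|x')$ produce the same channel. By Condition 10 they have the same cost, which is at least $\Lambda_b(P_X)$. ∎

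Suppose now that $\Lambda_b(P_X)>1$ and $\Lambda_e(P_X)>1$. For small $\beta$, choose $n$-types $\tilde P$ that give each letter of $\mathcal X$ a mass between $\beta/(2|\mathcal X|)$ and $\beta/|\mathcal X|$. By Lemma 13, both extended costs are at least $1+\alpha$ for some $\alpha>0$.

To serve both receivers with one code, join the extended channels into a single channel with state alphabet $\mathcal S\sqcup\mathcal T$ and output alphabet $\mathcal Y\sqcup\mathcal Z$. Summing the symmetry relation over $y\in\mathcal Y$ shows that, for any symmetrizer of this channel, $J(\mathcal S|x)$ does not depend on $x$. Such a symmetrizer is therefore a mixture of one for Bob and one for Eve, and its cost is at least $1+\alpha$.

Proposition 12 now gives words $\xi(1),\dots,\xi(L)$ of type $\tilde P$, with $L\ge e^{n\gamma}$, that both receivers can decode.

**Code Ensemble 2.** For each $k\in\{1,\dots,L\}$, draw an independent codebook from Code Ensemble 1. Alice chooses a uniform seed $k$. At position $i$ she sends $\xi_i(k)$ if $\xi_i(k)\neq*$. Otherwise she sends the $i$-th letter of her codeword in the $k$-th codebook.

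Each receiver first decodes $k$. It then applies the tests of Code Ensemble 1 on the positions where $\xi_i(k)=*$.

*Proof of Theorem 11, Item 2.* Mix $P_{UX}$ with a small amount of a distribution whose input marginal is strictly feasible. By concavity and continuity, we may thus assume $\Lambda_b(P_X)>1$ and $\Lambda_e(P_X)>1$. Reduce the rates slightly and choose the scores. Then choose $\beta$ small enough for Lemma 2 and for the construction above.

Fix a message pair, a receiver and an admissible state sequence. Let $e_k$ be the probability, given seed $k$, that either the seed decoder fails or the decoder for the $k$-th codebook fails. The variables $e_k\in[0,1]$ are independent, because $e_k$ depends only on the $k$-th codebook.

Over the ensemble, the letters sent at the positions marked $*$ are i.i.d. with law $P_X$. The seed decoder therefore sees exactly the extended channel. By Proposition 12 and Lemma 2, $\mathbf E[L^{-1}\sum_ke_k]$ is exponentially small. Since $L\ge n^2$, the Hoeffding argument of Section IV-C gives one code that works for all messages and state sequences. ∎

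If the seed is regarded as part of the common message, the encoder is deterministic and its average error vanishes.

*Proof of Theorem 11, Item 1.* We use the symmetrization attack of [14]. In (7), pass to a subsequence along which the distributions $P_{UX}$ converge. Then $\bar P_n$ converges to some $P$, and it suffices to show that $P\in\Gamma^*$.

Suppose that $\Lambda_e(P)<1$. Let $J$ attain this cost, and put $c(x):=\sum_tJ(t|x)l_e(t)$. For some $\eta>0$ and all large $n$, the mean of $\frac1n\sum_ic(X_i)$ is at most $1-2\eta$. By Markov's inequality, this average is at most $1-\eta$ with probability at least $\eta$.

The jammer generates an independent copy $(M_0',X'^n)$ of Alice's common message and input. It then draws $T^n$ from $J^n(\cdot|X'^n)$. Let $\mathcal E$ be the event that both inputs have average $c$-cost at most $1-\eta$.

On $\mathcal E$, the joint law of $(M_0,M_0',Z^n)$ is symmetric in the two messages. Hence the probability that $\mathcal E$ occurs and Eve errs is at least $(\eta^2-1/|\mathcal M_0|)/2$. The probability that $\mathcal E$ occurs and $T^n$ is inadmissible tends to zero. Since $T^n$ is independent of Alice's transmission and $R_0>0$, this contradicts reliability.

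Bob also decodes $M_0$, so the same argument gives $\Lambda_b(P)\ge1$. ∎

## VI. Secure Multiplex Coding with Common Messages

### A. Formulation and Capacity Region

In this section the states are unconstrained. Alice has a common message $M_0$ of rate $R_0$ and secret messages $A_1,\dots,A_N$. Together, the secret messages form a string $A\in\mathbb F_2^d$, where $d=\lceil nR/\log2\rceil$ and $R>0$. The joint distribution of $(M_0,A)$ is arbitrary. Bob must decode $(M_0,A)$ and Eve must decode $M_0$, with vanishing maximal error as in Section IV.

When she attacks secrecy, Eve may choose each state $t_i$ as a function of $(Z^{i-1},G)$. Any private randomness of hers can be fixed by conditioning. Following [4], we measure the leakage about a collection $A_{\mathcal I}=(A_i)_{i\in\mathcal I}$ by $I(A_{\mathcal I};Z^n|M_0,G)$. Define
$$
\Delta_{\mathcal I}:=d\log2-H_2(A_{\mathcal I^c}|A_{\mathcal I},M_0).
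$$
For independent uniform messages, this is the length of $A_{\mathcal I}$ in nats. In general, it also accounts for the non-uniformity and dependence of the remaining messages.

**Definition 14.** A pair $(R_0,R)$ is *SMC-achievable* if there are $\theta>0$ and a sequence of reliable codes whose leakage tends to zero uniformly over

- all strategies of Eve, and
- all divisions of $A$ into messages, all message distributions and all $\mathcal I$ for which $\Delta_{\mathcal I}\le n\theta$.

**Condition 15.** For every $q\in\mathcal P(\mathcal S)$ and $p\in\mathcal P(\mathcal T)$, some $P_{VX}$ satisfies
$$
I(V;Y_q)>\sum_tp(t)I(V;Z_t).
$$

**Theorem 16.**

1. Every SMC-achievable pair belongs to $\mathcal C$.
2. Assume Condition 15. If $(R_0,R)\in\mathcal C$, $R>0$ and $0<\eta<1$, then $(1-\eta)(R_0,R)$ is SMC-achievable with exponentially small leakage. No shared randomness is needed if neither channel is symmetrizable.
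3. If Condition 15 fails, no pair is SMC-achievable. Even one uniform message bit cannot be hidden.

### B. Preparation

Alice first sends fresh random letters. Only afterwards does she disclose how they were drawn, so that Eve cannot adapt her states to this information.

**Lemma 17.** Under Condition 15, there are constants $\delta,\gamma>0$ with the following property for all large $m$. Using $m$ channel inputs and local randomness, Alice can produce a key $K\in\{0,1\}^\kappa$ with $2^\kappa\ge e^{m\delta}$, and a string $D$ of $O(m)$ bits, such that:

1. Bob recovers $K$ from $(Y^m,D)$ with error at most $e^{-m\gamma}$, for every $s^m$.
2. For every adaptive strategy, the law of $(K,D,Z^m)$ is within variational distance $e^{-m\gamma}$ of the law in which $K$ is uniform and independent of $(D,Z^m)$.

*Proof.* Apply Proposition 1 to $I(V;Y_q)-\sum_tp(t)I(V;Z_t)$, averaged over finite mixtures of distributions $P_{VX}$. The supremum over mixtures is positive at each $(q,p)$. It is also lower semicontinuous, so its minimum is positive. Calling the mixture index $U$, we obtain $P_{UVX}$ with
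$$
I^*-I_e=:8\delta>0,\qquad I^*:=\min_qI(V;Y_q|U),\qquad I_e:=\max_tI(V;Z_t|U).
$$
Put $H:=H(V|U)$. Alice draws $(U^m,V^m,X^m)$ i.i.d. and sends $X^m$. She encodes $V^m$ in $O(m)$ bits and multiplies it by a uniformly random binary Toeplitz matrix $F$. Such a matrix maps every nonzero vector to a uniform vector.

The product is split into a syndrome of $\lceil m(H-I^*+5\delta)/\log2\rceil$ bits and a key $K$ of $\kappa=\lceil m\delta/\log2\rceil$ bits. The string $D$ consists of $U^m$, $F$ and the syndrome.

*Reliability.* Bob lists the sequences $v^m$ that pass the test of Lemma 2 and satisfy $P^m_{V|U}(v^m|U^m)\ge e^{-m(H+\delta)}$. The list contains $V^m$ except with exponentially small probability. By Lemma 2, it has at most $e^{m(H-I^*+4\delta)}$ members. A wrong member has the same syndrome with probability at most $e^{-m\delta}$. This proves Item 1.

*Secrecy.* Put $B:=(U^m,Z^m)$. Since $t_i$ is a function of $z^{i-1}$, the posterior distribution factorizes:
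$$
P(v^m|u^m,z^m)=\prod_iP_{V|UZ_{t_i}}(v_i|u_i,z_i).
$$
Choose $\rho\in(0,1]$ such that $H_{1+\rho}(V|U,Z_t)\ge H-I_e-\delta$ for all $t$. Conditioning successively on the past gives
$$
\mathbf E\big[P(V^m|B)^\rho\big]\le e^{-m\rho(H-I_e-\delta)}.
$$
The number $\nu$ of possible hash values is at most $4e^{m(H-I_e-2\delta)}$. As in [18], Jensen's inequality over $F$ and the bound $\log(1+x)\le x^\rho/\rho$ give
$$
\log\nu-H(FV^m|B,F)\le\mathbf E\log\big[1+\nu P(V^m|B)\big]\le\frac4\rho e^{-m\rho\delta}.
$$
The same bound holds for $\kappa\log2-H(K|D,Z^m)$. Pinsker's inequality proves Item 2. ∎

The next lemma is the small-bias cipher of [19], [20], in the form that we need.

**Lemma 18.** There is a map $g:\{0,1\}^\kappa\to\mathbb F_2^d$ with the following property. If $K'$ is uniform and independent of an arbitrary pair $(A,B)$, then
$$
d\log2-H(A+g(K')|B)\le2(d+1)\,2^{d-\kappa}e^{-H_2(A|B)}.
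$$

*Proof.* By Hoeffding's inequality and a union bound, a uniformly random map satisfies, with positive probability,
$$
\big|\mathbf E(-1)^{w\cdot g(K')}\big|^2\le2(d+1)2^{-\kappa}\quad\text{for all }w\ne0.
$$
Fix such a map. Given $B=b$, the relative entropy between the law of $A+g(K')$ and the uniform law is at most their $\chi^2$-divergence. By Parseval's identity, this is at most $2(d+1)2^{d-\kappa}\sum_aP(a|b)^2$. Average over $b$. ∎

### C. Code Construction and Security Evaluation

**Code Construction 3.** Let $m=\lceil\tau n\rceil$ for a small $\tau>0$. In the first $m$ channel uses, Alice generates $(K,D)$ as in Lemma 17. She then computes $C:=A+g(K)$. In the remaining channel uses, she applies a BCD code with common message $M_0$ and private message $(C,D)$. Bob recovers $K$ and subtracts $g(K)$ from $C$.

*Proof of Theorem 16.* Item 1 follows from Theorem 4.

For Item 2, use message rates $(1-\eta)(R_0,R)$ and a BCD code of rates $(1-\eta/2)(R_0,R)$. Theorem 4 supplies this code, and Theorem 11 supplies one without shared randomness when neither channel is symmetrizable. Since $R>0$ and $D$ has $O(\tau n)$ bits, the messages fit for small $\tau$. Reliability follows from Lemma 17 and the maximal error of the BCD code.

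Put $B_e:=(G,D,Z^m)$. The pair $(K,B_e)$ is independent of the messages. Eve's whole output can be generated from $(M_0,C,B_e)$ and fresh randomness. Hence
$$
I(A_{\mathcal I};Z^n|M_0,G)\le I(A_{\mathcal I};C|M_0,B_e)\le d\log2-H(C|A_{\mathcal I},M_0,B_e).
$$
Apply Lemma 17 for each value of $G$. We can then couple $K$ with a uniform key $K'$, independent of $B_e$ and of the messages, so that $\Pr\{K\ne K'\}\le e^{-m\gamma}$. Fano's inequality bounds the effect of replacing $K$ by $K'$, and Lemma 18 bounds what remains. This gives
$$
I(A_{\mathcal I};Z^n|M_0,G)\le2(d+1)e^{\Delta_{\mathcal I}-m\delta}+h(e^{-m\gamma})+e^{-m\gamma}d\log2.
$$
With $\theta=\tau\delta/2$, the right side is exponentially small whenever $\Delta_{\mathcal I}\le n\theta$.

For Item 3, let $(q,p)$ violate Condition 15. Eve draws her states i.i.d. from $p$, so that she observes the memoryless channel with output $\tilde Z=(T,Z_T)$. Every $P_{VX}$ satisfies $I(V;\tilde Z)\ge I(V;Y_q)$. Let the messages be independent and uniform, and let $A_1$ be one bit. Identity (2) gives
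$$
I(A_1;\tilde Z^n|M_0,G)\ge I(A_1;Y^n_q|M_0,G).
$$
The right side tends to $\log2$, because Bob decodes $A_1$. The left side is an average of leakages over fixed state sequences. So some state sequence leaks almost the whole bit, although $\Delta_{\{1\}}=\log2$. ∎

## VII. Conclusion

We have determined the capacity region of the arbitrarily varying BCD. No single worst channel describes it, but one auxiliary variable serves all channels. Under a necessary and sufficient single-letter condition, SMC attains this whole region for unconstrained states, even against an adaptive eavesdropper.

Two questions are not answered here. Theorem 11 leaves open its boundary case and the costs that violate Condition 10. Theorem 16 lets the protected rate $\theta$ shrink as the boundary of the region is approached, and it does not give the optimal trade-off for a fixed $\theta$.

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

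[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] D. Kobayashi, H. Yamamoto, and T. Ogawa, "Secure multiplex coding attaining channel capacity in wiretap channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[4] M. Hayashi and R. Matsumoto, "Secure multiplex coding with dependent and non-uniform multiple messages," *IEEE Trans. Inf. Theory*, vol. 62, 2016; arXiv:1202.1332.

[5] J. Körner and K. Marton, "General broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

[6] J. Körner and A. Sgarro, "Universally attainable error exponents for broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[7] D. Blackwell, L. Breiman, and A. J. Thomasian, "The capacities of certain channel classes under random coding," *Ann. Math. Statist.*, vol. 31, 1960.

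[8] J.-H. Jahn, "Coding of arbitrarily varying multiuser channels," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[9] E. Hof and S. I. Bross, "On the deterministic-code capacity of the two-user discrete memoryless arbitrarily varying general broadcast channel with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[10] U. Pereg and Y. Steinberg, "The arbitrarily varying broadcast channel with degraded message sets with causal side information at the encoder," arXiv:1709.04770.

[11] C. Nair and M. Yazdanpanah, "Sub-optimality of superposition coding region for three receiver broadcast channel with two degraded message sets," *Proc. IEEE ISIT*, 2017.

[12] K. Fan, "Minimax theorems," *Proc. Nat. Acad. Sci. USA*, vol. 39, 1953.

[13] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 44, 1978.

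[14] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: Positivity, constraints," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[15] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Arbitrarily varying wiretap channels with type constrained states," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[16] H. Boche, N. Cai, Y. Chen, and M. Geitz, "Cryptographic and information-theoretic security capacities for general arbitrarily varying wiretap channels," arXiv:2605.06751.

[17] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[18] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[19] A. Russell and H. Wang, "How to fool an unbounded adversary with a short key," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

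[20] Y. Dodis and A. Smith, "Entropic security and the encryption of high entropy messages," *Proc. TCC*, 2005.

[21] A. El Gamal, "The capacity of a class of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 25, 1979.
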